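\documentclass[11pt,a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{corollary}{Corollary}
\newtheorem*{switching}{Switching Lemma}

\begin{document}

\title{Weak pancyclicity of locally isometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{125mm}
{\bf Abstract.} Ryj\'a\v{c}ek conjectured that a graph in which every neighbourhood is connected has cycles of all lengths from 3 to its circumference. We prove the conjecture for locally isometric graphs, i.e.\ graphs in which every neighbourhood has diameter at most 2. For this class it was known up to maximum degree 6. For arbitrary locally connected graphs, where the conjecture remains open, we show that a gap of $g$ consecutive missing cycle lengths is followed by more than $g/2+1$ consecutive lengths which do occur. In particular, every locally connected graph of circumference $c\ge 4$ contains a $(c-1)$-cycle.
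\end{minipage}
\end{center}

\bigskip

\section{Introduction}

Throughout, graphs are finite and simple unless we speak of multigraphs. The \emph{circumference} of a graph $G$ is the largest length of a cycle in $G$, and $G$ is \emph{weakly pancyclic} if every integer from its girth to its circumference is the length of a cycle. We call $G$ \emph{locally connected} if $G[N(v)]$ is connected for every vertex $v$, and \emph{locally isometric} if every $G[N(v)]$ has diameter at most 2. Thus $G$ is locally isometric when the three vertices of each induced path of length 2 have a common neighbour. Our subject is the set of cycle lengths of such graphs.

Oberly and Sumner~\cite{OS79} proved that connected, locally connected, claw-free graphs on at least three vertices are hamiltonian, and Clark~\cite{Cl81} showed that they have cycles of all lengths. Without claw-freeness hamiltonicity is lost, as planar triangulations show, but these are still weakly pancyclic by a theorem of Hakimi and Schmeichel~\cite{HS79}. Ryj\'a\v{c}ek~\cite{Ry03} conjectured that \emph{every} locally connected graph is weakly pancyclic. In such a graph each edge of a cycle lies in a triangle, so the conjecture says that a $k$-cycle with $k\ge4$ is always accompanied by a $(k-1)$-cycle.

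Van Aardt, Frick, Oellermann, and de Wet~\cite{AFOW16} confirmed the conjecture for maximum degree at most 5. Brause, Rautenbach, and Schiermeyer~\cite{BRS17} did so for several classes defined by forbidden induced subgraphs, and for locally Ore and locally Dirac graphs. Kaiser and Kriesell~\cite{KK06} proved that the lexicographic product of two graphs, each having an edge, is weakly pancyclic.

Locally isometric graphs were introduced as a test case for the conjecture by Borchert, Nicol, and Oellermann~\cite{BNO16}. The class contains the locally Ore and locally Dirac graphs, as well as all lexicographic products of graphs without isolated vertices. It is shown in~\cite{BNO16} that its members of maximum degree at most 6 are weakly pancyclic, and that deciding hamiltonicity is NP-complete for its members of maximum degree at most 8. This leaves the following question.

\begin{problem}\label{pro:iso}
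Is every locally isometric graph weakly pancyclic?
\end{problem}

For locally connected graphs in general, we know of no earlier result giving even the first length below the circumference. Kratochvil and Zeps~\cite{KZ88} showed that a hamiltonian triangulation of any surface has further hamiltonian cycles, but this produces no new length. A bound on the minimum degree does not suffice either: Zhan~\cite{Zh26} constructed, for all $d\ge3$ and $s\ge1$, hamiltonian $n$-vertex graphs of minimum degree $d$ missing all of the lengths $n-1,\dots,n-s$.

\begin{problem}\label{pro:top}
Does every locally connected graph of circumference $c\ge4$ contain a $(c-1)$-cycle?
\end{problem}

Our argument shares some features with the method by which Lo and Zamfirescu~\cite{LZ22} count $k$-cycles in planar triangulations. That method combines two ingredients. The first are local switches, taken from the counting bases of Brinkmann, Souffriau, and Van Cleemput~\cite{BSV18}, which reroute a cycle through neighbouring triangles. The second is an interpolation step~\cite[Lemma~2]{LZ22}, in which the disc bounded by a cycle is altered by one triangle at a time, so that no length is skipped.

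Outside the plane there is no disc, and changing a single switch need not turn a cycle into a cycle. We use switches with three states, and place so many switches along the cycle that their triangles contain at least as many vertices as the cycle does. A parity theorem of Thomassen~\cite{Th96} lets several switches change state at once. If the resulting cycle is too short, the unused triangles lengthen it again one vertex at a time. Applying such a parity theorem after contracting parts of the graph is an idea from Thomassen's work on chords~\cite{Th97}, and reinserting a displaced vertex elsewhere on a cycle is familiar from Woodall's Hopping Lemma~\cite{Wo73}.

Cycles carry an orientation, and $v^-$ and $v^+$ denote the predecessor and the successor of a vertex $v$. We call $v$ an \emph{ear} of the cycle if $v^-$ and $v^+$ are adjacent. For $k\ge4$, a $k$-cycle with an ear yields a $(k-1)$-cycle. To \emph{insert} a vertex $z$ into an edge $ab$ of a path or cycle not containing $z$ is to replace $ab$ by $azb$, where $z$ is adjacent to $a$ and $b$.

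In Section~2 we develop the switches and use them to bound the gaps between the cycle lengths of a locally connected graph, which answers Problem~\ref{pro:top} positively. In Section~3 we prove our main result, a positive answer to Problem~\ref{pro:iso}. We do not settle Ryj\'a\v{c}ek's conjecture in full; Section~4 describes the remaining obstacle.

\section{Cycles of consecutive lengths}

We begin with the multigraph form of Thomassen's theorem~\cite{Th96}. Its short proof is the lollipop argument of Thomason~\cite{Th78}. In this lemma, two parallel edges count as a cycle.

\begin{lemma}\label{lem:parity}
Let $B$ be a bipartite multigraph with colour classes $X$ and $X'$ in which every vertex of $X'$ has degree $3$. If $B$ has a hamiltonian cycle, then it has a second one.
\end{lemma}

\begin{proof}
Fix an edge $e$ of a hamiltonian cycle, and let $x_0$ be its end in $X$. Consider the pairs $(P,f)$ in which $P$ is a hamiltonian path starting at $x_0$ with $e$, and $f\notin E(P)$ is an edge at the last vertex of $P$. This vertex lies in $X'$, so the number of pairs is even. Let $x$ be the other end of $f$. If $x\ne x_0$, let $f'$ be the edge by which $P$ leaves $x$. The map $(P,f)\mapsto(P+f-f',f')$ is an involution without fixed points on the pairs with $x\ne x_0$. Hence the number of pairs with $x=x_0$ is even, and these correspond bijectively to the hamiltonian cycles containing $e$.
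\end{proof}

Let $C$ be a cycle in a graph $G$. A \emph{switch} on $C$ has a \emph{path} $P\subseteq C$ of positive length, a \emph{tip} $x\notin V(P)$, and a \emph{span} $Z\supseteq V(P)\cup\{x\}$. The tip and the two ends of $P$ are its \emph{ports}, and the other vertices of $Z$ are \emph{inner}. Every two ports are joined by a specified path in $G$, called a \emph{route}, and we require the following.
\begin{itemize}
\item The route between the ends of $P$ is $P$. The other two routes are no longer than $P$, and their interior vertices are inner.
\item Into each route one can insert, one after another, all inner vertices not on it, and after that the third port.
\end{itemize}
The simplest example is a \emph{triangle switch}: its path is an edge of $C$, its span is a triangle containing this edge, and its routes are the three edges of the triangle.

A \emph{system} on $C$ consists of a non-empty family of switches with pairwise edge-disjoint paths, together with a possibly empty family of \emph{spare triangles}. A spare triangle is formed by an edge of $C$ lying on the path of no switch and a vertex outside $C$, its \emph{apex}. Distinct spare triangles have distinct edges on $C$ and distinct apices. Deleting from $C$ the edges and interior vertices of the paths of the switches leaves disjoint paths, possibly trivial, which we call \emph{segments}. A \emph{block} is a segment together with the spare triangles on its edges. We require that every tip lies in a block, and that an inner vertex of a switch lies in no block and in the span of no other switch.

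\begin{switching}
Let $C$ be a $k$-cycle in $G$ with $k\ge4$. Consider a system on $C$, and let $Y$ be the union of the spans of its switches. Then one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $G$ has a cycle whose length is at least $\min\{|Y|,k-1\}$ and at most $k-1$.
\item $G$ has a $k$-cycle $D$ made up of the segments and one route of each switch, except that an end of a segment may be \emph{replaced} by the apex of a spare triangle on the edge of the segment at that end. A segment with one edge has at most one end replaced. Each route in $D$ is as long as the path of its switch, and at least one differs from that path.
\end{enumerate}
\end{switching}

\begin{proof}
Form a bipartite multigraph whose vertices are the blocks and the switches, by joining each switch, once for each of its ports, to the block containing that port. The cycle $C$ defines a hamiltonian cycle of this multigraph, and Lemma~\ref{lem:parity} gives a second one. The latter selects a route of each switch, not always its path, and two possibly equal vertices in each block. Join these two vertices by a shortest path in the block. Together with the routes, these paths form a closed walk $D$ without repeated vertices, of some length $m\ge2$.

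If the segment of a block is $s_1\ldots s_p$, then a shortest path in the block has at most $p$ vertices. For $p\ge2$, it has exactly $p$ only if one of its ends is $s_1$ or an apex on $s_1s_2$, and the other is $s_p$ or an apex on $s_{p-1}s_p$. No route is longer than the path of its switch, so $m\le k$, and $m=k$ gives~(ii).

Suppose that $m<k$. First insert all inner vertices not on $D$ into the routes of their switches. A vertex of $Y$ which is still missing is the third port of some switch, and we insert it there; each switch is used at most once in this way. We obtain closed walks without repeated vertices of all lengths from $m$ to $\max\{m,|Y|\}$. Those of length at least 3 are cycles, and $|Y|\ge3$, so (i) holds.
\end{proof}

In outcome~(ii), a switch has \emph{moved} if its route in $D$ is not its path. The route then joins the tip to one end of the path, and we say that the switch \emph{leaves} the other end. At an end of a segment which is not replaced, as many routes of $D$ end as paths of switches did in $C$. The only other vertices at which routes end are the replacing apices. This gives the following facts.
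\begin{enumerate}[label=(M\arabic*)]
\item A vertex left by a switch is the tip of another moved switch, or is replaced by an apex.
\item The tip of a moved switch is left by another moved switch, or is an apex replacing a vertex.
\item If an apex $o$ replaces $z$, then $z$ is left by a moved switch, $o$ is the tip of a moved switch, and $D$ contains the edge from $o$ to the third vertex of the spare triangle.
\end{enumerate}

Triangle switches suffice for our first theorem.

\begin{theorem}\label{thm:gaps}
Let $G$ be a locally connected graph, and let $g\ge1$ and $k\ge g+4$ be integers. If $G$ has a $k$-cycle but no cycle of any of the lengths $k-g,\dots,k-1$, then it has cycles of all lengths $k+1,\dots,k+\lceil\frac{g+1}{2}\rceil$.
\end{theorem}

\begin{proof}
A \emph{frame} consists of a $k$-cycle $C$, pairwise disjoint sets $S,H,L\subseteq E(C)$, a triangle $T_e$ containing $e$ for each $e\in S\cup H$, and an end of $e$, its \emph{anchor}, for each $e\in L$. These must satisfy three conditions.
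\begin{itemize}
\item The third vertices of the triangles $T_e$ with $e\in S$ are distinct and lie outside $C$. We write $W$ for the set formed by these vertices and $V(C)$.
\item Every $T_e$ with $e\in H$ has its vertices in $W$.
\item Every vertex of $C$ is an anchor or lies in some $T_e$ with $e\in S\cup H$.
\end{itemize}
Any $k$-cycle $C$ gives a frame with $S=H=\emptyset$ and $L=E(C)$. For an anchor $v$, let $\delta(v)$ be the distance in $G[N(v)]$ between the two neighbours of $v$ on $C$. No $k$-cycle has an ear, so $\delta(v)\ge2$. Choose a frame minimising $|H|+|L|$, then $|H|$, and then the sum of $\delta(v)$ over all anchors $v$.

It suffices to show that $2|S|>g$, since the third vertices of the triangles $T_e$ with $e\in S$ can be inserted into $C$ one at a time. So assume that $2|S|\le g$. Then $H\cup L\ne\emptyset$, because $2|S|<k$.

Let $e\in L$ have anchor $v$. Then $v$ is the anchor of no other edge and lies in no $T_f$ with $f\in S\cup H$, for otherwise $e$ could be deleted from $L$. Let $T$ be any triangle containing $e$. Its third vertex lies in $W$, for otherwise we could move $e$ to $S$ with $T_e:=T$. Moreover, $T$ does not contain the anchor of another edge $e'$, for otherwise we could move $e$ to $H$ with $T_e:=T$ and delete $e'$ from $L$. Since every edge of $C$ lies in a triangle, it follows that the second edge of $C$ at $v$ is not in $S\cup H\cup L$. Write $e=uv$, and let $vv'$ be this second edge. Put $T_e:=uvx$, where $x$ follows $u$ on a shortest $uv'$-path in $G[N(v)]$.

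Consider the system with triangle switches $T_e$ for $e\in H\cup L$ and spare triangles $T_e$ for $e\in S$. Every vertex of $C$ outside the spare triangles lies in a span, so $|Y|\ge k-2|S|\ge k-g$. Hence outcome~(ii) of the Switching Lemma holds, and gives a $k$-cycle $D$.

An anchor $v$ lies in no triangle of the system other than its own. By (M1), its switch does not leave it. The edge $vv'$ belongs to a segment and to no spare triangle, so it lies in $D$. Each spare triangle has one edge in $D$ and its remaining vertex outside $D$. Thus, replacing each edge in $S\cup H\cup L$ by the edge of its triangle used for it in $D$, we obtain a frame on $D$ with the same anchors, the same set $W$, and the same values of $|H|$ and $|L|$. If the switch of an anchor $v$ has moved, then $\delta(v)$ has dropped by one; otherwise $\delta(v)$ is unchanged. By the choice of our frame, no switch belonging to $L$ has moved.

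So the switch of some $e=uv\in H$ has moved. Say that it has tip $x$ and leaves $u$. By (M1) and (M2), each of $u$ and $x$ lies in some $T_f$ with $f\in(S\cup H)\setminus\{e\}$. In the original frame we may therefore move $e$ from $H$ to $L$, with anchor $v$. This contradicts the minimality of $|H|$.
\end{proof}

The first part of the following corollary answers Problem~\ref{pro:top}.

\begin{corollary}
A locally connected graph of circumference $c\ge4$ has a $(c-1)$-cycle, and it has cycles of at least $c/3$ different lengths. A hamiltonian triangulation of a closed surface on $n\ge5$ vertices has cycles of lengths $n-1$ and $n-2$.
\end{corollary}

\begin{proof}
The graph contains a triangle, and for $c\ge5$ the first claim is Theorem~\ref{thm:gaps} with $k=c$ and $g=1$. Let $r$ be the number of cycle lengths. A maximal interval of $g$ missing lengths in $\{3,\dots,c\}$ is followed by more than $g/2$ consecutive lengths which occur, none of them equal to 3. Hence $c-2\le r+2(r-1)$, that is, $r\ge c/3$. A triangulation stays locally connected when one vertex is deleted, so the last claim follows by applying the first one twice.
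\end{proof}

\section{Cycles of every length}

The loss in Theorem~\ref{thm:gaps} comes from stretches of the cycle whose triangles all point away from it. Such a stretch lies in a strip of triangles with twice as many vertices. We shall turn stretches making up at least half of the total length into switches, and let their strips pay for the others.

\begin{theorem}\label{thm:iso}
Every locally isometric graph is weakly pancyclic.
\end{theorem}

\begin{proof}
Let $G$ be locally isometric, let $C_0$ be a $k$-cycle in $G$ with $k\ge4$, and suppose that $G$ has no $(k-1)$-cycle. Then no $k$-cycle has an ear. So every vertex $v$ of $C_0$ has a \emph{mate} $t(v)$, a vertex adjacent to $v^-$, $v$, and $v^+$. Let $\Gamma$ be the digraph formed by the arcs $v\to t(v)$. We call $v\in V(C_0)$ \emph{free} if $t(v)\notin V(C_0)$ and $\{v,t(v)\}$ is a component of $\Gamma$, and \emph{bound} otherwise.

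Let $f_0f_1\ldots f_{h+1}$ be a subpath of $C_0$ in which $f_1,\dots,f_h$ are free, and put $z_i:=t(f_i)$. Starting from the edge $f_0f_1$, we can insert
$$z_1,\ f_2,\ z_2,\ \dots,\ f_h,\ z_h,\ f_{h+1}$$
in this order: $z_i$ goes into $f_{i-1}f_i$, and $f_{i+1}$ goes into $z_if_i$. We call this \emph{zigzagging from $f_0f_1$}. If all vertices of $C_0$ were free, then for $h=k-2$ the resulting paths, closed by the edge $f_0f_1$, would be cycles of all lengths from 3 to $2k-2$. So there are bound vertices. For a bound vertex $u$, let $\ell(u)$ be the number of free vertices between $u$ and the next bound vertex.

\medskip
\noindent\emph{Step 1: Roots and sponsors.}
A component of $\Gamma$ containing bound vertices has at least two of them, and it has either a unique directed cycle or a unique sink, which lies outside $C_0$. In each such component we choose a \emph{root} $d$ and a different vertex $s$, its \emph{sponsor}, as follows.
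\begin{enumerate}[label=(\alph*)]
\item If there is a directed cycle, choose an arc $s\to d$ on it with $\ell(d)\le\ell(s)$.
\item If the sink has at least two in-neighbours, let $d$ and $s$ be two of them with $\ell(d)\le\ell(s)$.
\end{enumerate}
Otherwise the sink $w$ has just one in-neighbour $y$, and $y$ has an in-neighbour $v$.
\begin{enumerate}[label=(\alph*),start=3]
\item If $\ell(y)\le\ell(v)$, put $d:=y$ and $s:=v$.
\item If $\ell(y)>\ell(v)$, substitute $w$ for $y$ in the cycle. Put $t(w):=y$, $\ell(w):=\ell(y)$, $d:=v$, and $s:=w$. We call $w$ \emph{new} and count it as bound.
\end{enumerate}
In (d), the vertex $y$ is followed by a free vertex. So no two substitutions occur at consecutive vertices, and performing all of them yields a $k$-cycle $C$. From now on, bound vertices, predecessors, and successors refer to $C$. The roots chosen in (b) and (d) are called \emph{outer}. The construction gives the following properties.
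\begin{enumerate}[label=(R\arabic*)]
\item The mate of a bound vertex $u$ is adjacent to $u$ and to each neighbour of $u$ on $C$ which is not new.
\item The mates of the outer roots are distinct and lie outside $C$. The mate of a bound vertex other than a root is a bound vertex of $C$ which is not new, or the mate of an outer root.
\item If $s$ is the sponsor of $d$, then $t(s)=t(d)$ if $d$ is outer, and $t(s)=d$ otherwise. Moreover, $\ell(s)\ge\ell(d)$, with strict inequality if $s$ is new.
\item Every directed cycle formed by arcs $u\to t(u)$ between bound vertices of $C$ contains a root.
\item Two distinct bound vertices at distance at most 2 along $C$ have no common mate outside $C$.
\end{enumerate}
Only (R5) needs an argument. Suppose that $x\notin V(C)$ is the mate of two such vertices $u$ and $u'$. If one of them, say $u$, is new, then $x$ is the vertex for which $u$ was substituted. As $x=t(u')$ is not a neighbour of $u'$ on $C_0$, the edge $xu'$ creates an ear of $C_0$, a contradiction. If neither is new, then $x$ is adjacent to four consecutive vertices of $C_0$. These are also consecutive on a $k$-cycle avoiding $x$, namely $C_0$ itself or the cycle obtained from $C_0$ by performing only the substitution at $x$. Exchanging the middle two vertices for $x$ gives a $(k-1)$-cycle, again a contradiction.

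\medskip
\noindent\emph{Step 2: The switches.}
A \emph{row} is a maximal subpath of $C$ consisting of bound vertices; if no vertex is free, all of $C$ counts as one row. A new vertex is the last vertex of its row. Such a row is \emph{backward}, and all other rows are \emph{forward}. For a bound vertex $u$ put
$$(p(u),q(u)):=\begin{cases}(u^+,u^-)&\text{if $u$ lies in a forward row,}\\ (u^-,u^+)&\text{if $u$ lies in a backward row.}\end{cases}$$
The edges $u\,p(u)$ are pairwise distinct. The vertex $p(u)$ is never new, so $u$, $p(u)$, and $t(u)$ form a triangle $T(u)$. Our spare triangles are the triangles $T(d)$ of the outer roots $d$, with apices $t(d)$.

For every bound vertex $u$ which is not a root we define a switch $\sigma(u)$ with tip $x:=t(u)$. If $\ell(u)=0$, it is the triangle switch $T(u)$ with path $u\,p(u)$.

Now let $\ell(u)\ge1$, so that $u$ is the last vertex of its row. If the next row is forward, let $c$ be its first vertex. If the next row is backward, let $c$ be the free vertex preceding it. Let $f_1,\dots,f_h$ be the vertices strictly between $u$ and $c$, so that $h=\ell(u)$ in the first case and $h=\ell(u)-1$ in the second. Put $f_{h+1}:=c$ and $z_i:=t(f_i)$ for $1\le i\le h$. As $c$ is not new, each $z_i$ can be inserted into $f_if_{i+1}$. The span of $\sigma(u)$ consists of its path, its tip, and $z_1,\dots,z_h$. Its routes, of which the first is its path, are listed below together with the required insertions.

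\begin{center}
\begin{tabular}{lll}
\hline
 & route & insertions\\
\hline
$u$ not new & $uf_1\ldots f_hc$ & all $z_i$; then $x$ into $uf_1$\\
 & $xf_1\ldots f_hc$ & all $z_i$; then $u$ into $xf_1$\\
 & $ux$ & $f_1$; then zigzag from $uf_1$\\
\hline
$u$ new & $u^-uf_1\ldots f_hc$ & all $z_i$; then $x$ into $u^-u$\\
 & $xf_1\ldots f_hc$ & all $z_i$; $u$ into $xf_1$; then $u^-$ into $xu$\\
 & $u^-x$ & $u$; $f_1$ into $ux$; then zigzag from $xf_1$\\
\hline
\end{tabular}
\end{center}

If $u$ is new, then $x$ is the vertex preceding $f_1$ on $C_0$, which justifies the last line. The two ends of each path are distinct, since there are at least two bound vertices and $c$ lies in no backward row. By (R2), the tip can lie on the path only if $u$ is not new and $x=c$ is bound. In that case $h\ge1$ and $c\ne u^-$, so exchanging the path for the edge $uc$ gives a cycle of length $k-h$. Inserting $f_1,z_1,\dots,f_h,z_h$ into this cycle one at a time would produce a $(k-1)$-cycle. Hence $\sigma(u)$ is indeed a switch.

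By the choice of $c$, the paths of these switches are pairwise edge-disjoint and avoid the edges of the spare triangles. Their inner vertices are free vertices, mates of free vertices, or new vertices. By (R2), none of these is a tip or an apex, and every tip lies in a block. So any non-empty family of the switches $\sigma(u)$ forms a system together with the spare triangles.

\medskip
\noindent\emph{Step 3: Selecting a system.}
Given a set $Y$ of vertices, we define recursively that a vertex $z$ of $C$ is \emph{supplied} if $z\in Y$, or if $z=p(d)$ for a supplied outer root $d$ with $t(d)\in Y$. We call $z$ \emph{settled} if it is supplied or if it is an outer root with $t(z)\in Y$. Both properties are preserved when $Y$ grows.

In a first round we select all switches $\sigma(u)$ with $\ell(u)\ge1$. In a second round we go through the remaining switches in any order. We select $\sigma(u)$ if $u$ is not settled, or if $u$ is the sponsor of a root which is not settled, in both cases with respect to the union of the spans selected so far. Let $Y$ be the union of all selected spans. By (R3), every bound vertex is settled with respect to $Y$. In particular, some switch is selected.

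We claim that $|Y|\ge k$. Map a bound vertex $z$ to itself if $z\in Y$. If $z\notin Y$ is supplied through the outer root $d$, map it to $t(d)$. If $z$ is not supplied, map it to $t(z)$. This map is injective, because an apex $t(d)$ can only be the image of $p(d)$ when $d$ is supplied, and only of $d$ when it is not. So if $b$ is the number of bound vertices, then $Y$ contains at least $b$ vertices which are bound or apices.

In addition, the span of a switch $\sigma(u)$ of the first round contains all $\ell(u)$ free vertices following $u$, and the mates of $h$ of them. Here $h=\ell(u)$, with at most one exception for each backward row, where $h=\ell(u)-1$. The number of backward rows is the number $\nu$ of new vertices. Since $k=b+\sum\ell(u)$, summed over all bound vertices, we obtain
$$|Y|-k\ \ge\ \sum_{u\text{ not a root}}\ell(u)-\sum_{d\text{ a root}}\ell(d)-\nu\ \ge\ 0,$$
where the last inequality follows from (R3). This proves the claim.

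As $G$ has no $(k-1)$-cycle, outcome~(ii) of the Switching Lemma holds. Let $D$ be the resulting $k$-cycle. We derive a contradiction in each of two cases.

\medskip
\noindent\emph{Step 4: All moved switches belong to the first round.}
Each route in $D$ is as long as the path of its switch. The table shows that if $\sigma(u)$ has moved, then $u$ is not new and so lies in a forward row. It also shows that $\sigma(u)$ leaves $u$, unless $h=0$ and it leaves $c$. In the latter case $c$ is a free vertex preceding a backward row.

We first observe that if a vertex $z$ of a forward row lies on $D$, then so does the edge $z^-z$. If this edge lies on the path of a moved switch, then it is the edge $f_hc$ with $h\ge1$, and the new route contains it. If it lies in a segment, then it can be lost only when $z^-$ is replaced. By (M3), the vertex $z^-$ would then be the end $c$ of a switch which leaves $c$, and $z$ would lie in a backward row. This proves the observation. By (R1), it follows that no vertex $z$ of a forward row satisfies $z\,t(z)\in E(D)$, since it would be an ear of $D$.

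Consequently, every moved switch $\sigma(u)$ leaves $u$. Suppose that its tip is an apex $t(d)$. By (M2) and (M3), this apex replaces a vertex $u'$ such that $\sigma(u')$ has moved. As $u'$ is not a root, we have $u'=p(d)$. So $d$ lies in the same forward row as $u'$, and $d\,t(d)\in E(D)$ by (M3), which we have just excluded. Hence, by (M2), whenever $\sigma(u)$ has moved, so has $\sigma(t(u))$. Following the arcs $u\to t(u)$, we find a directed cycle without a root, contrary to (R4).

\medskip
\noindent\emph{Step 5: Some switch of the second round has moved.}
Let $\sigma(u)$ be the moved switch selected last, and let $Y'$ be the union of the spans selected before it. From now on, ``supplied'' and ``settled'' refer to $Y'$. The spans of all other moved switches are contained in $Y'$. We distinguish three situations, and find in each a bound vertex $z$ which is not supplied and satisfies $z\,t(z)\in E(D)$.
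\begin{enumerate}[label=(\Alph*)]
\item \emph{The vertex $u$ is not settled, and $\sigma(u)$ leaves $p(u)$.} Put $z:=u$.
\item \emph{The vertex $u$ is not settled, and $\sigma(u)$ leaves $u$.} Since $u\notin Y'$, it is replaced by an apex, by (M1). The spare triangle in question is $T(d)$, where $d=q(u)$ and $p(d)=u$. By (M3), we have $d\,t(d)\in E(D)$, and $t(d)$ is the tip of a moved switch. This switch is not $\sigma(u)$, by (R5), so $t(d)\in Y'$. As $u$ is not supplied, neither is $d$. Put $z:=d$.
\item \emph{The vertex $u$ is the sponsor of a root $d$ which is not settled.} Since $d\notin Y'$, (M2) shows that $t(u)\ne d$. So $d$ is outer and $t(u)=t(d)$. By (R5), the distance between $u$ and $d$ along $C$ is at least 3, so no switch leaves $d$. By (M2) and (M3), the apex $t(d)$ replaces $p(d)$, and $d\,t(d)\in E(D)$. Put $z:=d$.
\end{enumerate}

The vertex $q(z)$ is not new, for otherwise $z$ would be its predecessor and would lie in the span of $\sigma(q(z))$, a switch of the first round. So $t(z)$ is adjacent to $q(z)$ by (R1). As $z$ is not an ear of $D$, the edge $z\,q(z)$ is not in $D$.

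This edge does not lie on the path of a moved switch. Indeed, $z\notin Y'$ rules out all of them except $\sigma(u)$, and in none of (A), (B), (C) is $z\,q(z)$ the edge $u\,p(u)$. So $z\,q(z)$ lies in a segment, and $q(z)$ is replaced by the apex of a spare triangle on this edge. Thus $d':=q(z)$ is an outer root with $p(d')=z$. By (M3), some moved switch leaves $d'$, and some moved switch has tip $t(d')$.

Neither of these switches is $\sigma(u)$. To see this, note that in (A) and (B) the switch $\sigma(u)$ leaves $p(z)\ne d'$, and $t(u)\ne t(d')$ by (R5), since $d'$ is at distance at most 2 from $u$. In (C), the vertex $d'$ is at distance at least 2 from $u$ and so is not an end of the path of $\sigma(u)$, while $t(u)=t(d)\ne t(d')$ by (R2).

Hence $d'$ and $t(d')$ both lie in $Y'$. But then $z=p(d')$ is supplied. This contradiction completes the proof.
\end{proof}

\section{Notes}

\noindent\textbf{1.} Ryj\'a\v{c}ek's conjecture remains open for general locally connected graphs. In the proof of Theorem~\ref{thm:iso}, the existence of mates ensures that the route from $t(u)$ to $c$ is no longer than the path it stands in for. If $G[N(u)]$ is merely connected, the corresponding route may have to follow a long path in $N(u)$ outside the cycle. The cycle $D$ can then be longer than $C$, and we do not know how to exclude this. Natural next cases are graphs whose neighbourhoods have diameter at most 3, and triangulations of arbitrary surfaces.

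\smallskip

\noindent\textbf{2.} Although the switches are built from triangles, it is not enough to assume that every edge lies in a triangle. For $m\ge5$, add to each edge of an $m$-cycle a new vertex adjacent to both of its ends. The resulting graph is hamiltonian, but its only cycle lengths are 3 and $m,\dots,2m$.

\smallskip

\noindent\textbf{3.} In~\cite{LZ22} the switches yield linearly many cycles of each length considered there, whereas our argument only shows that one such cycle exists. It would be interesting to know for which $k$ a connected, locally isometric graph on $n$ vertices must contain $\Omega(n)$ cycles of length $k$.

\end{document}
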